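\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{note}[lemma]{Note}
\newtheorem{example}[lemma]{Example}
\numberwithin{lemma}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\orb}{\mathrm{orb}}

\title{Orbifold Morse Inequalities Without Flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Hepworth's Morse inequalities for compact differentiable Deligne-Mumford stacks, including the version for Chen-Ruan cohomology. Sublevel sets are deformed by composing finitely many straight-line homotopies in linear charts. No Riemannian metric, partition of unity, flow, Morse lemma or handle attachment is needed.
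\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the Morse inequalities for orbifolds. For a Morse function on a closed manifold, the classical inequalities say that the polynomial counting critical points by index exceeds the Poincar\'e polynomial by $(1+t)R(t)$, where $R$ has non-negative integer coefficients \cite[\S5]{Milnor}. Hepworth \cite{Hepworth} extended this to the Chen-Ruan cohomology $H^\ast_\orb(\X)$ of a compact almost-complex differentiable Deligne-Mumford stack $\X$. A critical point $c$ of a Morse function $f\colon\X\to\R$ now has a finite automorphism group $\aut_c$, and its index $\ind_c$ is a representation of that group. Put
\[P^\orb_t(\X)=\sum_i\dim H^i_\orb(\X)\,t^i,\qquad
M^\orb_t(f)=\sum_{c,(g)}t^{\dim\ind_c^g+2\iota(c,g)}.\]
Here $\iota$ is the age, and $(g)$ runs over the conjugacy classes of $\aut_c$ for which the centralizer of $g$ preserves the orientation of the fixed space $\ind_c^g$.

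\begin{theorem*}[Hepworth]
$M^\orb_t(f)=P^\orb_t(\X)+(1+t)R^\orb(t)$, where $R^\orb(t)$ has non-negative integer coefficients.
\end{theorem*}

We prove this together with its two companions in \cite{Hepworth}, which concern the homology of $\X$ and of its inertia stack. The stack need not be effective, orientable or a global quotient. The genericity of Morse functions is a separate result of \cite{Hepworth} that we neither use nor reprove.

The shortest earlier route that we know starts from Lerman and Tolman \cite[\S4]{LT}, who proved the inequalities for the underlying space of an orbifold and observed that non-orientable critical points do not contribute. They carry over the manifold argument, with its Riemannian metric, gradient flow and Morse lemma, and they remark that stratified Morse theory \cite{GM} also applies. Hepworth constructs these tools for stacks, follows Milnor's handle attachment, and reaches Chen-Ruan cohomology by passing to the inertia stack. Later work treats Morse complexes \cite{CH,BL}, Borel homology \cite{Corrigan} and Lie groupoids \cite{OV}.

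Our argument replaces the metric, the flow, the Morse lemma and the handle attachment by two moves in a linear chart. At a regular point, \emph{push} along a constant vector. At a critical point of value $a$, \emph{collapse} the positive eigenspace of the Hessian linearly. The collapse may increase $f$, but convexity shows that it cannot increase $\max\{a,f\}$, and this is enough. The moves are composed one after another, so they need not agree where charts overlap. Finitely many of them carry a sublevel set into the union of $\{f<a\}$ with the critical points of value $a$, so there is no limit to take near a critical point. The same collapse then computes the relative homology.

Several of the ideas are old. Composing local deformations goes back to Morse \cite{Morse}, and local deformations underlie the critical point theory of continuous functionals \cite{CDM}. Proposition~\ref{Deformation} is a weak form of the second deformation lemma \cite{Chang,Corvellec}. Critical groups are known to be computable under weaker hypotheses than those of the Morse lemma (see for instance \cite[Proposition~4.11]{GT}), and retracting along directions of convexity is a familiar device in nonlinear analysis. The reduction to the inertia stack is Hepworth's, and the final count is the classical one. What we contribute is the treatment of both moves by a single inequality, Definition~\ref{Descent}, and the proof that results.

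Section~\ref{MorseSection} fixes the definitions. Section~\ref{DescentSection} constructs the deformation, Section~\ref{InequalitiesSection} deduces the inequalities, and Section~\ref{ExamplesSection} gives two small examples. Apart from singular homology and calculus, we use only the standard local descriptions of an orbifold, its inertia stack and the age, which are stated in Section~\ref{MorseSection}.

\section{Orbifold-Charts and Morse Functions.}\label{MorseSection}

In \S\ref{ChartsSubsection} we recall charts and Morse functions, and in \S\ref{InertiaSubsection} we pass to the inertia stack. Homology is singular homology with coefficients in $\C$.

\subsection{Charts and critical points.}\label{ChartsSubsection}

Throughout, $\X$ is a differentiable Deligne-Mumford stack, that is, a stack presented by a proper \'etale Lie groupoid. Its \emph{underlying space} $X$ is the orbit space of that groupoid, and \emph{we assume that $X$ is compact}. It is Hausdorff, since the orbit map is open and properness makes the orbit relation closed.

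Every $p\in X$ has a \emph{chart} \cite[3.4]{Moerdijk}. This is an open embedding $[B/G]\to\X$ taking $0$ to $p$, where $G=\aut_p$ is finite and $B$ is an open ball about $0$ in an orthogonal, possibly unfaithful, representation $V=T_p\X$. It identifies $B/G$ with an open subset of $X$. We may shrink $B$ at will.

A morphism $f\colon\X\to\R$ gives a continuous function on $X$ and a smooth invariant function on each chart; we write $f$ for all of these. In a chart at $p$, invariance implies that
\begin{equation}\label{Invariance}
\nabla f(0)\text{ is fixed by }G,\quad\text{and the Hessian of $f$ at $0$ commutes with }G.
\end{equation}
Both are taken in the Euclidean space $V$.

\begin{definition}
The point $p$ is \emph{critical} if $\nabla f(0)=0$, and $f$ is \emph{Morse} if the Hessian is invertible at every critical point. At such a point write $V=V_-\oplus V_+$, where $V_-$ and $V_+$ are the sums of the negative and of the positive eigenspaces of the Hessian. This splitting is orthogonal and $G$-invariant. The \emph{index} $\ind_p$ is the representation $V_-$, and $p$ is \emph{orientable} if every element of $G$ has determinant $1$ on $V_-$.
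\end{definition}

From now on $f$ is Morse. Its critical points form a closed set, and they are isolated by the inverse function theorem applied to $\nabla f$. So there are finitely many.

\subsection{The inertia stack.}\label{InertiaSubsection}

We recall the following from \cite[\S\S3.1--3.2]{CR}; see also \cite{ALR}. The \emph{inertia stack} $\Lambda\X$ is a differentiable Deligne-Mumford stack with a morphism $\epsilon\colon\Lambda\X\to\X$. The points of its underlying space $\Lambda X$ are pairs $(p,(g))$, with $p\in X$ and $(g)$ a conjugacy class in $\aut_p$. Over a chart $[B/G]$, the morphism $\epsilon$ is the map
\[\textstyle\bigsqcup_{(g)}[B^g/C_G(g)]\longrightarrow[B/G]\]
induced by the inclusions of the fixed sets $B^g$. Covering $X$ by the images of finitely many closed balls in charts, we see that $\Lambda X$ is compact. Being locally connected, it has finitely many components.

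Suppose that $\X$ is almost-complex. If $g$ has eigenvalues $e^{2\pi i\theta_j}$ on $T_p\X$, with $0\leqslant\theta_j<1$, then its \emph{age} is $\iota(p,g)=\sum\theta_j$. This takes a constant value $\iota(Y)$ on each component $Y$ of $\Lambda X$, and by definition
\begin{equation}\label{ChenRuan}
H^i_\orb(\X)=\bigoplus_Y H^{i-2\iota(Y)}(Y).
\end{equation}
Ages are rational, so a polynomial involving them may have non-negative rational exponents.

The next observation is from \cite[\S4.3]{Hepworth}. We include its proof.

\begin{lemma}\label{Inertia}
The function $f\circ\epsilon$ is Morse. Its critical points are the pairs $(c,(g))$ with $c$ critical for $f$, and the index of such a pair is $\ind_c^g$, as a representation of the centralizer of $g$.
\end{lemma}
\begin{proof}
A chart $[B/G]$ at $p$ gives the chart $[B^g/C_G(g)]$ at $(p,(g))$, in which $f\circ\epsilon$ is $f|_{B^g}$. By \eqref{Invariance}, $\nabla f(0)$ lies in $V^g$, so it is also the gradient of $f|_{B^g}$ at $0$. If it vanishes, then $V^g=V_-^g\oplus V_+^g$ is an eigenspace splitting on whose summands the Hessian is negative and positive definite respectively.
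\end{proof}

\section{Descents.}\label{DescentSection}

We state the deformation result in \S\ref{StatementSubsection} and prove it in \S\ref{ProofsSubsection}. Fix $a\in\R$, let $K$ be the finite set of critical points of value $a$, and put
\[L=\{f<a\}\subset X,\qquad L^+=L\cup K.\]

\subsection{Deforming a sublevel set.}\label{StatementSubsection}

\begin{definition}\label{Descent}
A \emph{descent} is a homotopy $h_s\colon X\to X$, $0\leqslant s\leqslant1$, starting at the identity, such that for all $z$ and $s$
\[h_s(z)=z\qquad\text{or}\qquad f(h_s(z))<\max\{a,f(z)\}.\]
\end{definition}

A descent maps $L^+$ into itself, and likewise $\{f<r\}$ and $\{f\leqslant r\}$ for every $r\geqslant a$.

\begin{proposition}\label{Deformation}
Let $b\geqslant a$, and suppose that $f$ has no critical value in $(a,b]$. Then some descent carries $\{f\leqslant b\}$ into $L^+$ at time $1$. In particular $H_\ast(\{f\leqslant b\},L^+)=0$.
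\end{proposition}

\subsection{Proofs.}\label{ProofsSubsection}

The first lemma takes the place of the Morse lemma, and the second takes the place of a partition of unity.

\begin{lemma}\label{Convexity}
In a small enough chart $[B/G]$ at $c\in K$, with points written as $(x,y)\in V_-\oplus V_+$, we have
\begin{align}
f(x,0)&<a&&\text{if }x\neq0,\label{Core}\\
f(x,\tau y)&<\max\{a,f(x,y)\}&&\text{if }y\neq0\text{ and }0\leqslant\tau<1.\label{Collapse}
\end{align}
\end{lemma}
\begin{proof}
Shrink $B$ until the Hessian at each of its points is negative definite on $V_-$ and positive definite on $V_+$. Since $\nabla f(0)=0$, we get \eqref{Core}, and also $f(0,y)>a$ for $y\neq0$. Hence, for $y\neq 0$, the number $f(x,0)$ is less than $m=\max\{a,f(x,y)\}$, whether or not $x=0$. As $f$ is convex in $y$,
\[f(x,\tau y)\leqslant(1-\tau)f(x,0)+\tau f(x,y)<m.\qedhere\]
\end{proof}

\begin{lemma}\label{Composition}
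If $h^1,\dots,h^n$ are descents, then so is $h_s=h^n_s\circ\cdots\circ h^1_s$. Moreover $f(h_s(z))<\max\{a,f(z)\}$ whenever some $h^i_s$ moves $z$.
\end{lemma}
\begin{proof}
If every factor fixes $z$, then so does $h_s$. Otherwise the first factor that moves $z$ sends it into $\{f<r\}$, where $r=\max\{a,f(z)\}$, and the later factors preserve this set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Deformation}.]
An equivariant homotopy of a chart $B$ that is the identity outside a compact set passes to $B/G$. It then extends by the identity to $X$, because $X$ is Hausdorff. We use two kinds of such homotopies.

\emph{Collapses.} Take disjoint charts at the points of $K$, as in Lemma~\ref{Convexity}. On each, choose a compactly supported continuous radial function $\rho\colon B\to[0,1]$ equal to $1$ near $0$, and set
\[k_s(x,y)=\bigl(x,\,(1-s\rho(x,y))\,y\bigr).\]
By \eqref{Collapse} these formulas define a descent $k$. By \eqref{Core} there is an open neighbourhood $O$ of $K$ with $k_1(O)\subset L^+$.

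\emph{Pushes.} The compact set $Z=f^{-1}[a,b]\setminus O$ contains no critical point. In a chart at $p\in Z$, the unit vector $v$ in the direction of $\nabla f(0)$ is fixed by $G$, by \eqref{Invariance}. Choose $r>0$ so that the closed ball $|u|\leqslant r$ lies in $B$ and $\partial_vf>0$ on it. The equivariant homotopy
\[u\longmapsto u-s\max\{0,\,r-|u|\}\,v\]
preserves this ball, fixes all points with $|u|\geqslant r$, and strictly lowers $f$ when $|u|<r$ and $s>0$. It therefore defines a descent that, at time $1$, moves every point in a neighbourhood of $p$. Finitely many of these neighbourhoods cover $Z$.

\emph{Iteration.} Let $h$ be the composite of $k$, applied first, with these finitely many pushes. Then $h_1(L\cup O)\subset L^+$. By Lemma~\ref{Composition}, $f\circ h_1<f$ on $Z$, so by compactness $f\circ h_1\leqslant f-\delta$ on $Z$ for some $\delta>0$. Choose $n$ with $n\delta>b-a$. If $f(z)\leqslant b$, then the points
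\[z,\ h_1(z),\ \dots,\ (h_1)^n(z)\]
lie in $\{f\leqslant b\}\subset L\cup O\cup Z$. They cannot all lie in $Z$, since the last would then have value at most $b-n\delta<a$. So one of them lies in $L\cup O$, and $(h_1)^{n+1}(z)\in L^+$. Thus $(h_s)^{n+1}$ is the required descent.

It is a homotopy of the pair $(\{f\leqslant b\},L^+)$ from the identity to a map with image in $L^+$, so the homology of this pair vanishes.
\end{proof}

\section{The Morse Inequalities.}\label{InequalitiesSection}

In \S\ref{LevelSubsection} we compute the contribution of one critical value, and in \S\ref{SumSubsection} we add up the contributions.

\subsection{Crossing a critical level.}\label{LevelSubsection}

\begin{proposition}\label{Level}
Let $a$ be a critical value of $f$, and let $a'$ be the next one, or $\infty$ if there is none. Then $\dim H_i(\{f<a'\},\{f<a\})$ is the number of orientable critical points $c$ with $f(c)=a$ and $\dim\ind_c=i$.
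\end{proposition}
\begin{proof}
We keep the notation $K$, $L$, $L^+$. Any singular chain in $\{f<a'\}$ lies in $\{f\leqslant b\}$ for some $b\in[a,a')$. Proposition~\ref{Deformation} therefore gives $H_\ast(\{f<a'\},L^+)=0$, and so
\[H_\ast(\{f<a'\},L)\cong H_\ast(L^+,L).\]
Take disjoint charts $B_c/\aut_c$ at the points $c\in K$, as in Lemma~\ref{Convexity}, and put $W_c=\{u\in B_c\mid f(u)<a\}$ and $D_c=B_c\cap V_-$. By \eqref{Core} and \eqref{Collapse}, the equivariant homotopy $(x,\tau y)$ deformation retracts the pair $(W_c\cup\{0\},W_c)$ onto $(D_c,D_c\setminus0)$. As $L$ and the charts form an open cover of $L^+$, excision gives
\[H_\ast(L^+,L)\cong\bigoplus_{c\in K}H_\ast\bigl(D_c/\aut_c,\,(D_c\setminus0)/\aut_c\bigr).\]
The following standard lemma finishes the proof.
\end{proof}

\begin{lemma}
Let $D$ be an open ball about $0$ in a $d$-dimensional orthogonal representation of a finite group $G$. Then $H_\ast(D/G,(D\setminus0)/G)$ is $\C$, in degree $d$, if $G$ preserves orientation, and is zero otherwise.
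\end{lemma}
\begin{proof}
Let $Q\subset D$ be the convex hull of the orbits of a short basis and its negative. By radial deformation we may replace $(D,D\setminus0)$ with $(Q,\partial Q)$. In the barycentric subdivision of $Q$, the group $G$ preserves the natural order of the vertices of each simplex. So the orbits of simplices make $Q/G$ a $\Delta$-complex, and the chain complex of $(Q/G,\partial Q/G)$ is the complex of coinvariants $C_\ast(Q,\partial Q)_G$. Taking coinvariants is exact over $\C$, so its homology is $H_\ast(Q,\partial Q)_G$. Finally, $H_\ast(Q,\partial Q)$ is a line in degree $d$ on which $G$ acts by the determinant.
\end{proof}

\subsection{The three inequalities.}\label{SumSubsection}

For a space or pair with finite-dimensional total homology, write $P_t=\sum\dim H_i\,t^i$. Put
\[M_t(f)=\sum_c t^{\dim\ind_c},\qquad M^\Lambda_t(f)=\sum_{c,(g)}t^{\dim\ind_c^g}.\]
The first sum is over the orientable critical points, and the second is over the same pairs as in $M^\orb_t(f)$.

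\begin{theorem}[Orbifold Morse Inequalities.]\label{Main}
Let $f$ be a Morse function on a compact differentiable Deligne-Mumford stack $\X$. Then $X$ and $\Lambda X$ have finite-dimensional total homology, and
\begin{align*}
M_t(f)&=P_t(X)+(1+t)R(t),\\
M^\Lambda_t(f)&=P_t(\Lambda X)+(1+t)R^\Lambda(t),\\
M^\orb_t(f)&=P^\orb_t(\X)+(1+t)R^\orb(t)
\end{align*}
for polynomials $R$, $R^\Lambda$, $R^\orb$ with non-negative integer coefficients. In the last line $\X$ is assumed to be almost-complex.
\end{theorem}
\begin{proof}
Let $a_1<\dots<a_m$ be the critical values, let $a_{m+1}=\infty$, and put $X_j=\{f<a_j\}$. Then $X_{m+1}=X$, and $X_1$ is empty because a minimum is a critical point. By Proposition~\ref{Level},
\[\sum_{j=1}^m P_t(X_{j+1},X_j)=M_t(f).\]
The exact sequence of $(X_{j+1},X_j)$ shows inductively that each $X_j$ has finite-dimensional total homology, and that
\[P_t(X_{j+1},X_j)=P_t(X_{j+1})-P_t(X_j)+(1+t)\sum_i r_{ij}t^i,\]
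where $r_{ij}$ is the rank of the boundary map $H_{i+1}(X_{j+1},X_j)\to H_i(X_j)$. Summing over $j$ gives the first identity.

Now apply that identity to $f\circ\epsilon$ on each component $Y$ of the inertia stack. By Lemma~\ref{Inertia} it reads
\[\sum_{(c,(g))\in Y}t^{\dim\ind_c^g}=P_t(Y)+(1+t)R_Y(t),\]
where the sum is over the pairs for which the centralizer of $g$ preserves the orientation of $\ind_c^g$. Summing over $Y$ gives the second identity. Multiplying by $t^{2\iota(Y)}$ before summing gives the third, by \eqref{ChenRuan} and the equality $\dim H^i(Y)=\dim H_i(Y)$.
\end{proof}

\begin{note}
The proof uses only that $f$ is of class $C^2$ in charts. It does not give the flows on stacks or the homeomorphisms between sublevel sets obtained in \cite{Hepworth}, which the inequalities do not require.
\end{note}

\section{Examples.}\label{ExamplesSection}

The first example shows the role of orientability, and the second shows fractional exponents.

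\begin{example}[The pillowcase.]
Let $\Z_2$ act on $\C/(\Z+i\Z)$ by negation, and let $f(x+iy)=\cos2\pi x+\cos2\pi y$. The critical points are the four fixed points, and their indices have dimensions $0,1,1,2$. The two saddles are not orientable, so $M_t(f)=1+t^2$, the Poincar\'e polynomial of the underlying sphere. At each fixed point the nontrivial automorphism has age $1/2$ and fixes only the zero vector. Hence $M^\orb_t(f)=1+4t+t^2$.
\end{example}

\begin{example}[A football.]
Let $\Z_3$ rotate $S^2$ about the vertical axis, and let $f$ be the height. At each pole the nontrivial automorphisms have ages $1/3$ and $2/3$, so
\[M^\orb_t(f)=1+2t^{2/3}+2t^{4/3}+t^2.\]
No two exponents differ by $1$, so Theorem~\ref{Main} forces $R^\orb=0$ and $P^\orb_t=M^\orb_t(f)$.
\end{example}

\end{document}
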